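# Short proofs of the Castro–Rosales splitting theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castro and Rosales proved that a weighted manifold splits along a free boundary minimizer of weighted area, under either a Bakry–Émery or a Perelman curvature bound. We prove the Bakry–Émery local splitting theorem with two first-order differential inequalities and the divergence theorem. This proof uses no second variation, elliptic theory or constant mean curvature foliation. We prove their three scalar curvature splitting theorems by a single argument, with no weighted variation formulas and no case distinction. The global statements and the topological and area estimates are also proved.

## 1. Results and background

### Conventions

Let $(M^{n+1},g)$ be a connected oriented Riemannian manifold, possibly with boundary, with a smooth density $f=e^\psi$. Write $S$ for the scalar curvature, and set
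$$A_f(\Sigma)=\int_\Sigma f,\qquad \mathrm{Ric}_f=\mathrm{Ric}-\nabla^2\psi,\qquad S_f=S-2\Delta\psi-|\nabla\psi|^2 .$$
Integrals are taken with respect to the Riemannian measures.

A hypersurface with unit normal $N$ has second fundamental form $\sigma=\nabla N$, mean curvature $H=\operatorname{tr}\sigma$, and weighted mean curvature $H_f=H+N\psi$. For $\partial M$ we use the outward unit normal $\xi$ and call these quantities $\mathrm{II}$, $H^\partial$ and $H^\partial_f$. Thus Euclidean balls have $\mathrm{II}>0$.

Hypersurfaces $\Sigma$ are smooth, compact, oriented and *proper*: a point of $\Sigma$ lies in $\partial M$ exactly when it lies in $\partial\Sigma$. The outward conormal of $\partial\Sigma$ is $\nu$. A *variation* is a smooth family $\Sigma_t$ of proper immersions with $\Sigma_0=\Sigma$. As in [CR], $\Sigma$ is *locally minimizing* if, for each variation, $A_f(\Sigma_t)\ge A_f(\Sigma)$ for small $|t|$.

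For an interval $J$, call $F:J\times\Sigma\to M$ a *product map* if
$$F^*g=dt^2+g_\Sigma,\qquad F^{-1}(\partial M)=J\times\partial\Sigma,\qquad \partial_t(f\circ F)=0 .$$
Write $F_t=F(t,\cdot)$. We say that $M$ *splits near* $\Sigma$ if the inclusion $F_0$ of $\Sigma$ extends to an injective product map on $(-\varepsilon,\varepsilon)\times\Sigma$. Its image is then an open neighbourhood of $\Sigma$, and $\Sigma$ is totally geodesic.

### The theorems

**Theorem A.** *Suppose $\mathrm{Ric}_f\ge0$ and $\mathrm{II}\ge0$. If $\Sigma$ is embedded and locally minimizing, then $M$ splits near $\Sigma$.*

**Theorem B.** *Suppose $\dim M=3$, $H_f^\partial\ge0$, and $S_f\ge S_0f$ for some $S_0\in\mathbb R$. Let $\Sigma$ be connected, embedded and locally minimizing, with $S_0A_f(\Sigma)=4\pi\chi(\Sigma)$. Then $M$ splits near $\Sigma$ and $f$ is constant near $\Sigma$. Moreover $\Sigma$ has Gauss curvature $S_0f/2$ and geodesic boundary.*

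**Theorem C.** *In either theorem, suppose also that $M$ is complete, that $\Sigma$ minimizes $A_f$ in its isotopy class, and that $\partial\Sigma\ne\emptyset$ or $\partial M=\emptyset$. Then the local splitting extends to a product map $\mathbb R\times\Sigma\to M$, which is a Riemannian covering. In the setting of Theorem B, $f$ is therefore constant on $M$.*

Theorems A and C give [CR, Theorem 4.2]. Theorems B and C give [CR, Theorems 4.8, 4.10, 4.11], which are the cases $S_0=0$ (cylinders), $S_0>0$ and $S_0<0$. The condition $\partial\Sigma\neq\emptyset$ appears in the introduction of [CR]. Some such condition is necessary in Theorem C, as $M=[-1,1]\times T^n$ shows.

The estimates for stable surfaces, including [CR, Theorem 4.4], are proved in §5. The splitting proofs do not depend on them.

### Previous work

For closed $\Sigma$, Theorem A follows from Heintze–Karcher [HK] when $f$ is constant, and is due to Liu [L] in general. Both move $\Sigma$ along normal geodesics. These geodesics may leave $M$ when $\partial\Sigma\ne\emptyset$. Castro and Rosales therefore compute the weighted second variation, analyse its equality case, and construct a free boundary foliation of constant $H_f$ by the implicit function theorem in Hölder spaces.

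In work on min-max theory, Wang [W, Lemma 2.5] later used level sets of the distance function to compare unweighted areas in manifolds with convex boundary. He notes that weak convexity suffices. That lemma does not treat the equality case.

For constant $f$ and closed $\Sigma$, Theorem B is due to Cai–Galloway [CG], Bray–Brendle–Neves [BBN] and Nunes [N]. The simplest proof I know is the unified one of Micallef–Moraru [MM], which Ambrozio [A] extended to free boundaries. Espinar [E] treated closed surfaces with density. Castro and Rosales redo the free boundary argument with weights.

### What is new

The theorems are known. The contribution is in the proofs.

1. **Theorem A is proved without solving any PDE.** We use one explicit variation, the level sets used in [W]. A linear differential inequality gives the sign of their contact angle, even when the convexity is degenerate. One application of the divergence theorem then gives both the area comparison and the splitting.

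2. **In Theorem B the density is removed at the start.** We pass to the metric $fg$. Its scalar curvature contains a spare term $\frac12|\nabla\psi|^2$, which forces $f$ to be constant. This conformal formula is recorded in [BSW, §2.3], and the same device is used for weighted mass inequalities in [LLS, Mc].

3. **The sign of $S_0$ plays no role.** Using minimality early replaces the three-case analysis in [MM, A], and the separate arguments in [CR], by the one-line estimate (10).

The proof of Theorem B does still use the unweighted constant mean curvature foliation of [BBN, N, A]. I have not eliminated that step, and its construction is included. Theorem C is the usual continuation argument, written out to cover limit slices that are not embedded or might touch $\partial M$.

### Standard tools

Besides textbook Riemannian geometry we use two classical facts. Neither is needed for Theorem A.

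* **The Neumann problem** [LU, Ch. 3]. On a compact connected manifold, the problem $\Delta u=h\in C^{0,\alpha}$, $\partial_\nu u=k\in C^{1,\alpha}$ has a solution $u\in C^{2,\alpha}$ exactly when $\int h=\int_\partial k$. The solution is unique up to a constant. Also, $C^{2,\alpha}$ solutions of smooth elliptic equations with smooth oblique boundary conditions are smooth.
* **The tangency principle** [Es]. If $H^\partial\ge0$, a connected minimal hypersurface without boundary, not necessarily compact, that is immersed in $M$ and touches $\partial M$ lies in $\partial M$.

The first variation of $A_f$ along a vector field $X$ tangent to $\partial M$ is
$$\int_\Sigma H_f\langle X,N\rangle f+\int_{\partial\Sigma}\langle X,\nu\rangle f. \tag{1}$$
So a locally minimizing $\Sigma$ has $H_f=0$ and meets $\partial M$ orthogonally.

## 2. Proof of Theorem A

Extend $(M,g)$ and $\Sigma$ slightly across $\partial M$, and let $r$ be the signed distance to the extended hypersurface. From now on we work only inside $M$, near $\Sigma$. There $r$ is smooth, $|\nabla r|=1$, and $\{r=0\}=\Sigma$.

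Put $N=\nabla r$. The level sets of $r$ have weighted mean curvature $H_f=\Delta r+N\psi$. On $\partial M$ put
$$\theta=\langle N,\xi\rangle,\qquad Y=N-\theta\xi ,$$
so that $Y$ is tangent to $\partial M$. By (1), both $H_f$ and $\theta$ vanish where $r=0$. Since $\nabla^2r(N,\cdot)=0$, Bochner's formula and the product rule give
$$N H_f=-|\nabla^2r|^2-\mathrm{Ric}_f(N,N), \tag{2}$$
$$Y\theta=\nabla^2r(Y,\xi)+\langle N,\nabla_Y\xi\rangle=-\theta\,\nabla^2r(\xi,\xi)+\mathrm{II}(Y,Y). \tag{3}$$

Near $\partial\Sigma$ we have $Yr=1-\theta^2>0$. Extend $Y/(1-\theta^2)$ to a vector field $Z$ near $\Sigma$ with $Zr=1$. Its flow identifies a neighbourhood of $\Sigma$ with $(-\varepsilon,\varepsilon)\times\Sigma$, with $r$ as first coordinate. In particular the level sets $\Sigma_t=\{r=t\}$ form a variation. Fix a small $t>0$ and let $U=\{0\le r\le t\}$.

**Step 1: $\theta\ge0$ on $U\cap\partial M$.** Along each flow line of $Z$ in $\partial M$, equation (3) and $\mathrm{II}\ge0$ give $\theta'\ge\beta\theta$ for a continuous function $\beta$. So $e^{-\int\beta}\theta$ is nondecreasing, and it starts at $0$.

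**Step 2: $H_f\le0$ on $U$.** By Step 1, $-N$ points weakly into $M$ along $U\cap\partial M$. Hence its integral curve from any point of $U$ stays in $U$ until it reaches $\Sigma$. (To see this, take a field $V$ tangent to the level sets and pointing strictly inward at $\partial M$. The claim is clear for $-N+\delta V$ with $\delta>0$; let $\delta\to0$.) By (2), $H_f$ is nondecreasing along this curve, and its final value is $0$.

**Step 3: equality.** Since $\operatorname{div}(fN)=fH_f$, minimality and the divergence theorem give
$$0\le A_f(\Sigma_t)-A_f(\Sigma)=\int_U fH_f-\int_{U\cap\partial M}f\theta\le0 .$$
Hence $H_f=0$ on $U$ and $\theta=0$ on $U\cap\partial M$. Now (2) gives $\nabla^2r=0$, and then $N\psi=H_f-\Delta r=0$.

The same argument applies to $-r$. So near $\Sigma$ the unit field $N$ is parallel, is tangent to $\partial M$, and annihilates $f$. Its flow is the required product map. ∎

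## 3. Proof of Theorem B

### Removing the density

Let $\tilde g=fg$. On surfaces, $\tilde g$-area equals $A_f$. The standard conformal formulas in dimension three give
$$f\tilde S=S_f+\tfrac12|\nabla\psi|^2,\qquad \sqrt f\,\tilde k_i=k_i+\tfrac12N\psi,\qquad \sqrt f\,\tilde H=H_f, \tag{4}$$
where $k_1,k_2$ are the principal curvatures of any surface. Thus $\tilde S\ge S_0$ and $\tilde H^\partial\ge0$, and the following unweighted statement applies to $\tilde g$.

**Proposition.** *Let a Riemannian three-manifold satisfy $S\ge S_0$ and $H^\partial\ge0$. Let $\Sigma$ be connected, embedded and locally area-minimizing, with $S_0|\Sigma|=4\pi\chi(\Sigma)$. Then the manifold splits near $\Sigma$, and $S=S_0$ and $H^\partial=0$ there.*

Granting this, $\tilde S=S_0$ near $\Sigma$. By (4) and $S_f\ge S_0f$, this forces $\nabla\psi=0$. So near $\Sigma$ the metric $g$ is a constant multiple of $\tilde g$, and is also a product. In this product $\Sigma$ has Gauss curvature $S/2=S_0f/2$, and $\partial\Sigma$ has geodesic curvature $H^\partial=0$. This proves Theorem B.

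### Classical formulas

Consider a surface $\Gamma$ meeting $\partial M$ orthogonally. Put
$$q=\mathrm{Ric}(N,N)+|\sigma|^2,\qquad b=\mathrm{II}(N,N).$$
In the rest of this section, $\nabla u$ and $\Delta u$ are taken on the surface. Under a variation with velocity $uN$ one has $N'=-\nabla u$ and
$$H'=-\Delta u-qu,\qquad \langle N,\xi\rangle'=-\partial_\nu u+bu . \tag{5}$$
If $\Gamma$ is minimal, the second variation of area is
$$I(u)=\int_\Gamma\big(|\nabla u|^2-qu^2\big)-\int_{\partial\Gamma}bu^2 .$$
For these formulas see, for example, [A, §2 and Appendix].

Let $K$ be the Gauss curvature of $\Gamma$ and $\kappa$ the geodesic curvature of $\partial\Gamma$. The Gauss equation, arranged as in Schoen–Yau [SY], and orthogonality give
$$q=\tfrac12(S+H^2+|\sigma|^2)-K,\qquad b=H^\partial-\kappa . \tag{6}$$

### Proof of the Proposition

Let $\Gamma$ be diffeomorphic to $\Sigma$ and meet $\partial M$ orthogonally. By (6), Gauss–Bonnet and $4\pi\chi(\Sigma)=S_0|\Sigma|$,
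$$\int_\Gamma q+\int_{\partial\Gamma}b=D(\Gamma)+\tfrac12S_0\big(|\Gamma|-|\Sigma|\big), \tag{7}$$
where
$$D(\Gamma)=\tfrac12\int_\Gamma\big(S-S_0+H^2+|\sigma|^2\big)+\int_{\partial\Gamma}H^\partial\ \ge0 .$$

**Step 1: the foliation.** Let $E$ be the exponential map of an auxiliary metric that is a product near $\partial M$. For a small function $w$ on $\Sigma$, the graph $p\mapsto E_p(w(p)N)$ is a proper surface. Write $N_w$ and $H_w$ for its normal and mean curvature in the given metric.

Minimality gives $I\ge0$ on $\Sigma$, while (7) gives $I(1)=-D(\Sigma)\le0$. So, as in [FS], the constant $1$ lies in the kernel of $I$. That is, $\int_\Sigma qv+\int_{\partial\Sigma}bv=0$ for all $v$, whence $q=0$ and $b=0$.

Let $\bar w$ denote the mean of $w$ on $\Sigma$, and consider
$$\Phi(w,c)=\big(H_w-c,\ \langle N_w,\xi\rangle,\ \bar w\big).$$
This is a smooth map from a neighbourhood of $0$ in $C^{2,\alpha}(\Sigma)\times\mathbb R$ to $C^{0,\alpha}(\Sigma)\times C^{1,\alpha}(\partial\Sigma)\times\mathbb R$, and $\Phi(0)=0$. By (5),
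$$d\Phi_0(u,c)=(-\Delta u-c,\ -\partial_\nu u,\ \bar u).$$
This is an isomorphism: the solvability condition for the Neumann problem determines $c$, and $\bar u$ fixes the additive constant.

Define $(w_t,c(t))=\Phi^{-1}(0,0,t)$ for small $|t|$. Elliptic regularity, applied to this equation and its $t$-derivatives, shows that $w_t(p)$ is smooth in $(t,p)$. Since $d\Phi_0(1,0)=(0,0,1)$, we have $\partial_tw_t=1$ at $t=0$. So the graphs $\Sigma_t$ of $w_t$ foliate a neighbourhood of $\Sigma$. They have constant mean curvature $c(t)$ and meet $\partial M$ orthogonally. Following their orthogonal trajectories, we can write the metric as
$$u^2dt^2+g_t,\qquad u>0,\qquad \partial_tg_t=2u\sigma .$$

**Step 2: the area is constant.** Let $y(t)=|\Sigma_t|-|\Sigma|$. Then $y\ge0$ for small $|t|$, $y(0)=c(0)=0$, and
$$y'=c\int_{\Sigma_t}u . \tag{8}$$
By (5), $c'=-\Delta u-qu$ and $\partial_\nu u=bu$. Divide the first equation by $u$, integrate by parts, and use (7):
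$$c'\int_{\Sigma_t}\frac1u+\int_{\Sigma_t}\frac{|\nabla u|^2}{u^2}+D(\Sigma_t)=-\tfrac12S_0\,y . \tag{9}$$
So there is $C>0$ such that $c'\le Cy$ and $\int_{\Sigma_t}u\le C$ for all small $t$. Let $m=\max_{[0,\delta]}y$. Integrating twice, using (8), gives
$$c\le C\delta m\ \text{ on }[0,\delta],\qquad\text{hence}\qquad m\le C^2\delta^2m . \tag{10}$$
For small $\delta$ this means $m=0$. Reversing $t$ and $N$ treats the other side.

Thus $y\equiv0$ near $0$, and $c\equiv0$ by (8). Now (9) shows that $u$ depends only on $t$ and that $D(\Sigma_t)=0$. Hence $\sigma=0$, $S=S_0$ and $H^\partial=0$. With $ds=u\,dt$, the metric is $ds^2+g_0$. ∎

## 4. Proof of Theorem C

Any proper embedding isotopic to $\Sigma$ with the same weighted area is locally minimizing. So $M$ splits near it, by Theorem A or B. The $t$-lines of a product map are geodesics, so product maps that share a slice and its normal fit together smoothly.

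Take a component $\Gamma$ of $\Sigma$, with $\partial\Gamma\ne\emptyset$ if $\partial M\neq\emptyset$. Choose a unit normal $N$ and put $F(t,p)=\exp_p(tN)$. Let $a>0$ be the supremum of those $s$ such that

* $F$ is a product map on $[0,s]\times\Gamma$, and
* each $F_t$ with $0<t\le s$ is an embedding whose image misses $\Sigma$.

**Claim.** *If $a<\infty$, then $F$ continues as a product map up to a time $\ell\in\{a,2a\}$ at which $F_\ell(\Gamma)$ is a component of $\Sigma$.*

*Proof.* By completeness, $F$ extends smoothly to $t=a$. By continuity, $F_a$ is a totally geodesic isometric immersion with $H_f=0$, orthogonal to $\partial M$ along $\partial\Gamma$.

No interior point of $\Gamma$ is mapped to $\partial M$. Otherwise the tangency principle, applied to $g$ in case A and to $fg$ in case B, would give $F_a(\Gamma)\subset\partial M$. This contradicts orthogonality along $\partial\Gamma\neq\emptyset$. So $F$ is a product map on $[0,a]\times\Gamma$.

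Suppose $F_a$ were injective with image missing $\Sigma$. Then $(\Sigma\setminus\Gamma)\cup F_a(\Gamma)$ would be isotopic to $\Sigma$ with the same weighted area. Splitting near it would contradict the definition of $a$. So $F_a(\Gamma)$ meets $\Sigma$ or itself.

At any such point the two sheets are tangent, because a transverse intersection would persist for $t$ slightly less than $a$. This also holds on $\partial M$: both sheets are orthogonal to $\partial M$, so their boundaries would be transverse within $\partial M$.

Tangent totally geodesic sheets coincide near the point of contact. Indeed, as graphs over a ball or half-ball they solve the same system $\partial_i\partial_jw=G_{ij}(x,w,\partial w)$, which is an ODE along rays. So the set of points of $\Gamma$ mapped into $\Sigma$ is open and closed, and so is the set of multiple points of $F_a$.

If $F_a(\Gamma)$ meets $\Sigma$, it is therefore a component of $\Sigma$, and we take $\ell=a$. Otherwise every $p$ has a partner $\tau(p)\ne p$ with the same image under $F_a$. The velocities $\partial_tF$ at partners are opposite, since equal velocities would make the two geodesics coincide. Hence the partner is unique. The involution $\tau$ is locally $F_a^{-1}\circ F_a$, so it is an isometry of $\Gamma$. The formula
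$$F(a+s,p)=F(a-s,\tau(p))$$
then continues $F$ up to $\ell=2a$, where $F_{2a}(\Gamma)=\Gamma$. This proves the Claim.

Each time $F$ arrives at a component of $\Sigma$, apply the Claim to that component with the normal $\partial_tF$, and continue. The new component has boundary if $\Gamma$ does. There are finitely many components and normals, so the step lengths are bounded below. Doing this in both directions gives a product map $F:\mathbb R\times\Gamma\to M$.

This map is a boundary-preserving local isometry from a complete manifold to a connected one. It therefore lifts paths and is a covering. In particular it is onto, so every component of $\Sigma$ occurs as a slice, and the argument applies to each component. ∎

## 5. The estimates for stable surfaces

The metric $fg$ also gives the remaining three-dimensional results of [CR]. Their test function $f^{-1/2}$ becomes the constant $1$.

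Let $\dim M=3$ and $H^\partial_f\ge0$. Let $\Sigma$ be a connected immersed critical point of $A_f-cV_f$ with nonnegative second variation, where $c$ is a constant and $V_f$ is the signed weighted volume swept out. In the terminology of [CR], $\Sigma$ is $f$-stationary and strongly $f$-stable, with Lagrange multiplier $c$. By (1), $H_f=c$ and $\Sigma$ meets $\partial M$ orthogonally.

**Theorem D.** *Put $P=S_f+H_f^2+|\sigma|^2+\frac12|\nabla^\Sigma\psi|^2$. Then*
$$\int_\Sigma P+2\int_{\partial\Sigma}H_f^\partial\le4\pi\chi(\Sigma). \tag{11}$$
*Consequently:*

1. *If $S_f\ge S_0f$, then $S_0A_f(\Sigma)\le4\pi\chi(\Sigma)$.*
2. *If $S_f+H_f^2\ge0$ on $\Sigma$, then $\Sigma$ is a sphere, torus, disk or cylinder.*
3. *If in part 2 also $\chi(\Sigma)=0$, then $\Sigma$ is flat and totally geodesic, $f$ is constant on $\Sigma$, and $S_f+H_f^2=\mathrm{Ric}_f(N,N)=0$ on $\Sigma$. The boundary curves are geodesics of $M$, along which $\mathrm{II}(N,N)=H_f^\partial=0$.*

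*Proof.* In the metric $\tilde g$ the functional is area minus $\int\mu\,d\tilde v$, where $\mu=cf^{-1/2}$. Its first variation has interior integrand $(\tilde H-\mu)u$. By (5), its second variation is therefore the form $I$ for $\tilde g$, with $\tilde q$ replaced by $\tilde q+\tilde N\mu$.

From (4) and $c=H+N\psi$,
$$f|\tilde\sigma|^2=|\sigma|^2+H\,N\psi+\tfrac12(N\psi)^2,\qquad 2f\,\tilde N\mu=-(H+N\psi)\,N\psi .$$
So (4) and (6) give
$$\tilde q+\tilde N\mu=\frac{P}{2f}-\tilde K,\qquad \tilde b=\frac{H_f^\partial}{\sqrt f}-\tilde\kappa . \tag{12}$$
Testing with $u=1$ and applying Gauss–Bonnet proves (11), and hence parts 1 and 2.

In part 3, (11) forces $\sigma$, $\nabla^\Sigma\psi$ and $S_f+H_f^2$ to vanish on $\Sigma$, and $H_f^\partial$ to vanish on $\partial\Sigma$. The constant $1$ then lies in the kernel of the second variation, so both expressions in (12) vanish. Since $f$ is constant on $\Sigma$, we get $K=\kappa=0$. As $\sigma=0$, the boundary curves are geodesics of $M$.

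Along $\partial\Sigma$ we have $\xi\psi=\nu\psi=0$, so $\mathrm{II}(N,N)=H^\partial_f-\kappa=0$. Finally, on $\Sigma$ we have $\Delta\psi=\nabla^2\psi(N,N)$ and $|\nabla\psi|^2=H_f^2$. So (6) gives
$$2\,\mathrm{Ric}_f(N,N)=S-2\Delta\psi=S_f+H_f^2=0.\qquad ∎$$

**Remark.** The proof of Theorem B works unchanged if $S_f$ is replaced by $S-2\Delta\psi-\lambda|\nabla\psi|^2$ for any $\lambda>\frac12$. For $\lambda<1$ this is a weaker hypothesis than that of [CR]. The threshold is sharp. For $\lambda=\frac12$, take the flat product metric $g_0$ on $\mathbb R\times S^1\times[0,1]$, any nonconstant density $f$, and $g=f^{-1}g_0$.
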